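# First passage under stochastic resetting in a convex domain: the interval is extremal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian particle escapes from a bounded convex domain, of any shape and dimension, while being reset to its starting point. We show that the known solution for an interval controls this whole family of problems. In every convex domain a suitable restart protocol shortens the mean exit time for at least a fraction $1-\sqrt{1-8/\pi^2}\approx0.565$ of the starting points. Conversely, Poissonian resetting is harmful at every rate wherever the reset-free mean exit time is at least $4/5$ of its maximum. Both constants are optimal in every dimension. We also show that Poissonian resetting alone helps on more than 47% of the volume, and we bound the size of the gain.

## I. Introduction

Resetting can speed up a diffusive search by discarding trajectories that have wandered away from the target [1]. In a bounded region it can also discard trajectories that are about to finish, so its effect depends on the starting point. Two general tests are available. Weak Poissonian resetting helps if the coefficient of variation (CV) of the reset-free exit time exceeds one [2]. Resetting with a long fixed period helps if the asymptotic escape rate is smaller than the inverse mean exit time [3]. The failure of these tests does not, in general, exclude a gain from faster resetting.

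Pal and Prasad [4] solved the interval with two absorbing ends (see also Ref. [5]). They found that weak Poissonian resetting helps outside a central core, which occupies a fraction $1/\sqrt5$ of the interval. Equivalently, it helps where the mean exit time is below $4/5$ of its maximum. Later work treated biased diffusion [6], balls and shells [7], conical channels [8] and wedges [9]. In a $d$-dimensional ball the core has relative radius $\sqrt{d/(d+4)}$ [7], while in shells the CV test can miss a gain at finite rate [7]. Recent studies of the interval address reactive ends [10] and finite return times [11]. All of these rely on a geometry that can be solved explicitly or reduced to one dimension.

Here we assume only that the domain is bounded and convex, and we allow any distribution of the time between resets. Let $u(x)$ be the reset-free mean exit time from $x$, and let $M=\max u$. We prove three results, each valid in every dimension.

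1. Some protocol helps on at least a fraction $1-\sqrt{1-8/\pi^2}$ of the volume. This constant is optimal.
2. The formula of Ref. [4] is a lower bound on the mean exit time under Poissonian resetting. No rate helps where $u\ge\frac45M$, and $4/5$ is optimal. No protocol of any kind helps where $u\ge\frac9{10}M$.
3. For each $\gamma\ge1$, Poissonian resetting shortens the mean exit time by more than a factor $\gamma$ on at least a fraction $1-e^{-1/(k\gamma)}$ of the volume, where $k\approx1.544$.

To our knowledge, no such shape-independent statements were available. The tools come from the theory of the torsion problem and are credited where they are used.

Section II sets up the renewal description and compares the domain with an interval. Section III derives criteria at a given starting point. Section IV bounds the volume on which restart helps, and Sec. V concludes. The longer proofs are in the Appendices.

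## II. Survival probability

Let $\Omega\subset\mathbb R^d$ be bounded, open and convex, with an absorbing boundary. We set the diffusion constant to one. Without resetting, a particle started at $x$ has position $X_t$, exit time $T_0$ and survival probability $Q_0(x,t)$. Its mean exit time solves $\Delta u=-1$, with $u=0$ on $\partial\Omega$. We write $\lambda_1$ for the lowest Dirichlet eigenvalue of $-\Delta$, and $a_+=\max(a,0)$.

### A. Renewal approach

A protocol returns the particle instantly to $x$ after independent, identically distributed waiting times $R$, which are independent of the motion. The protocol may be chosen according to $x$. The mean exit time is then [2]

$$\langle T_R\rangle=\frac{\langle\min(T_0,R)\rangle}{\Pr(T_0<R)} .\tag{1}$$

We say that the protocol *helps* if $\langle T_R\rangle<u(x)$. For Poissonian resetting at rate $r$, Eq. (1) becomes

$$\langle T_r\rangle=\frac1r\left[\frac1{\langle e^{-rT_0}\rangle}-1\right].\tag{2}$$

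For a constant $c$, define

$$U(x,t)=\langle(T_0-t)_+\rangle,\qquad W_c(x,t)=U-cQ_0=\big\langle (u(X_t)-c)\,\mathbf 1_{T_0>t}\big\rangle .\tag{3}$$

Both functions solve the heat equation and vanish on $\partial\Omega$, and $\partial_tU=-Q_0$. We write $W(x,t)$ for $W_c(x,t)$ with $c=u(x)$. Since $\langle\min(T_0,t)\rangle=u-U$, Eq. (1) gives

$$\langle T_R\rangle-u(x)=-\frac{\langle W(x,R)\rangle}{\Pr(T_0<R)} .\tag{4}$$

Thus some protocol helps if and only if $W(x,t)>0$ for some $t$, and in that case the fixed period $R=t$ helps.

At long times $Q_0\simeq a(x)e^{-\lambda_1t}$ with $a>0$, so $U/Q_0\to1/\lambda_1$. This recovers the slow-timer test of Ref. [3]:

$$\lambda_1u(x)<1\quad\Longrightarrow\quad\text{every sufficiently long period helps.}\tag{5}$$

### B. Gradient flow of the mean exit time

We use one classical theorem: in a bounded convex domain, $\sqrt u$ is concave [12,13]. It follows that every critical point of $u$ is a maximum. The maxima form a convex set without interior, because $\Delta u=-1$, so they have zero volume.

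At any other point put $p=|\nabla u|$ and $n=\nabla u/p$. The second derivatives of $u$ in directions orthogonal to $n$ are nonpositive. Since $\Delta u=-1$, the second derivative along $n$ satisfies

$$u_{nn}\ge-1 .\tag{6}$$

Consider the auxiliary flow $dx/d\tau=\nabla u$. Along it,

$$\frac{du}{d\tau}=p^2,\qquad \frac{d(p^2)}{d\tau}=2p^2u_{nn}\ge-2p^2 .\tag{7}$$

Hence $p^2+2u$ and $e^{2\tau}p^2$ never decrease. Because $\int_0^\infty p^2d\tau\le M$, we have $p\to0$ along a sequence of times, and so $u\to M$. This yields Payne's inequality [14],

$$p^2\le2(M-u).\tag{8}$$

The monotonicity of $p^2+2u$ along gradient lines is also used in Ref. [15].

For $0<s<M$ let $\Omega_s=\{u>s\}$, whose boundary is smooth. Every noncritical point of $\Omega_s$ is reached by the flow from a unique $y\in\partial\Omega_s$, after a unique time $\tau$. The flow has divergence $-1$, so Liouville's theorem gives the volume element

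$$dx=e^{-\tau}d\tau\;p(y)\,dS(y).\tag{9}$$

For a uniformly chosen point of $\Omega_s$, the flow time $\tau$ is therefore exponentially distributed with mean one, whatever the shape of $\Omega$.

### C. Comparison through the backward equation

Rescale lengths so that $M=1/2$, and set $z(x)=\sqrt{1-2u(x)}$. A bar will denote a quantity for the interval $(-1,1)$ with starting point $z$. The mean exit time there is $\bar u=(1-z^2)/2$, which equals $u(x)$. We claim that

$$U(x,t)\le\bar U(z(x),t)\qquad\text{for all }t\ge0 .\tag{10}$$

In other words, $T_0$ and $\bar T_0$ have equal means, and $T_0$ is less dispersed in the convex order. Composing a one-dimensional solution with $u$ is a technique of Payne and Sperb [16,17]. Hajek's comparison of diffusions [18] is a probabilistic relative.

To prove Eq. (10), write the even function $\bar U$ as $G(\bar u,t)$. From $\partial_z^2\bar U=-\bar Q_0$ we get

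$$G_u=-\frac{\partial_z\bar U}{z}=\int_0^1\bar Q_0(z\xi,t)\,d\xi .$$

The survival probability decreases with $|z|$, since a particle must cross $\pm z$ to exit from a more central point. Hence $G_{uu}\ge0$.

The heat equation in the interval reads $G_t=(1-2u)G_{uu}-G_u$. In $\Omega$, Eq. (8) then gives

$$\Delta\,G(u(x),t)=p^2G_{uu}-G_u\le G_t .$$

So $G(u(x),t)$ is a supersolution with the same initial and boundary values as $U$. The maximum principle proves Eq. (10).

## III. Mean first passage time

### A. A lower bound at every resetting rate

For any $T\ge0$ we have $e^{-rT}=1-rT+r^2\int_0^\infty e^{-rt}(T-t)_+dt$. Equation (10) therefore implies

$$\langle e^{-rT_0}\rangle\le\langle e^{-r\bar T_0}\rangle=\frac{\cosh(z\sqrt r)}{\cosh\sqrt r}.$$

Inserting this in Eq. (2) and restoring the scale, we obtain

$$\boxed{\ \langle T_r\rangle\ \ge\ \frac1r\left[\frac{\cosh\sqrt{2rM}}{\cosh\sqrt{2r\,(M-u(x))}}-1\right]\ }\tag{11}$$

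for every convex domain, starting point and rate. The right-hand side is the exact result of Ref. [4] for the interval with the same values of $u$ and $M$.

### B. Analysis of the restart criterion

Return to $M=1/2$ and put $\beta=\sqrt r$. The right-hand side of Eq. (11) exceeds $u$ exactly when the following quantity is positive:

$$\cosh\beta-\Big[1+\tfrac12\beta^2(1-z^2)\Big]\cosh\beta z=(1-z^2)\sum_{m\ge2}\frac{\beta^{2m}}{(2m)!}\left[\sum_{i=0}^{m-1}z^{2i}-m(2m-1)z^{2m-2}\right].$$

For $m=2$ the last bracket is $1-5z^2$. For $m\ge3$ and $z^2\le1/5$ it is positive, because $m(2m-1)<5^{m-1}$. Hence

$$\boxed{\ u(x)\ge\tfrac45M\quad\Longrightarrow\quad\langle T_r\rangle>u(x)\ \text{ for all }r>0 .\ }\tag{12}$$

This excludes a gain at finite rate, which a bound on the CV would not do. In a ball the exact threshold is $u/M=4/(d+4)$ [7], in agreement with Eq. (12).

For other protocols we first need the answer in the interval. Let

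$$z_*=\sqrt{1-8/\pi^2}=0.4352\ldots,$$

which is the point where $\bar\lambda_1\bar u=1$. Appendix A shows that

$$\bar W(z,t)<0\qquad\text{for all }t>0\text{ and }|z|\le z_* .\tag{13}$$

Together with Eq. (5), this means that some protocol helps in the interval if and only if $|z|>z_*$.

Now take any convex domain. Suppose that $R$ has a density $\psi$ for which $e^{-t/u(x)}\psi(t)$ is nonincreasing. This class contains every nonincreasing density, including uniform and decreasing power-law ones. Such a $\psi$ is a positive superposition of the functions $e^{t/u}\mathbf 1_{t<t'}$. Since $W=U+u\,\partial_tU$,

$$\int_0^{t'}e^{t/u}\,W\,dt=u\left[e^{t'/u}U(x,t')-u\right].\tag{14}$$

The same identity holds in the interval, so Eq. (10) gives $\langle W(x,R)\rangle\le\langle\bar W(z,R)\rangle$. By Eqs. (4) and (13),

$$u(x)\ge\frac8{\pi^2}M\quad\Longrightarrow\quad\text{no protocol in this class helps.}\tag{15}$$

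Fixed periods lie outside this class. Appendix B treats them by a separate argument and proves

$$u(x)\ge\tfrac9{10}M\quad\Longrightarrow\quad\text{no protocol at all helps.}\tag{16}$$

The bound (11) and the constants in Eqs. (12) and (15) are optimal in every dimension (Appendix E). We do not claim this for Eq. (16).

### C. A local sufficient condition

The variance $\sigma^2(x)$ of $T_0$ solves $\Delta\sigma^2=-2p^2$ and vanishes on $\partial\Omega$. Equation (6) and the inequality $|\nabla^2u|^2\ge(\Delta u)^2/d$ give

$$\Delta(up^2)=-p^2+4p^2u_{nn}+2u|\nabla^2u|^2\ge-5p^2+2u/d .$$

We also have $\Delta u^2=2p^2-2u$. Therefore $\frac{2}{5d-2}(u^2+d\,up^2)-\sigma^2$ is subharmonic. It vanishes on the boundary, since $p$ is bounded by Eq. (8), so it is nonpositive. This proves

$$\mathrm{CV}^2\ge\frac{2+d\kappa}{5d-2},\qquad \kappa=\frac{2|\nabla u|^2}{u}.\tag{17}$$

Weak Poissonian resetting thus helps wherever $\kappa>5-4/d$. For $d=1$, Eq. (17) is an equality, and the condition becomes $z^2>1/5$, which is the criterion of Ref. [4].

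## IV. Fraction of starting points that gain from restart

### A. A convex domain as a mixture of intervals

In the interval $(-L,L)$, the fraction of points with mean exit time above $s$ is $\sqrt{(1-2s/L^2)_+}$. Appendix C shows that every convex domain is a positive mixture of these profiles. Precisely, there is a random half-width $L\in(0,\sqrt{2M}]$ such that

$$\frac{|\{u>s\}|}{|\Omega|}=\Big\langle\sqrt{(1-2s/L^2)_+}\Big\rangle_L\qquad\text{for all }s\ge0 .\tag{18}$$

Consequently, the volume average of any function of $u$ is the mean over $L$ of the corresponding average in $(-L,L)$.

The eigenvalue constrains the mixture. In the next subsection we choose the unit of length so that $\lambda_1=\pi^2/4$. Appendix D shows that, in these units,

$$\langle L^4\rangle_L\le\langle L^2\rangle_L .\tag{19}$$

Equation (19) is equivalent to $\lambda_1\int u^2\le\frac{\pi^2}{10}\int u$. A sharp bound with this constant is a step in Deng's recent proof of the planar conjecture on the Pólya functional [19], and related results in higher dimensions appear in Refs. [15,20]. We claim no priority for Eq. (19) and prove it for completeness. It is the representation (18) that converts it into a bound on a level set.

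### B. Arbitrary protocols

Let $\Phi(\Omega)$ be the volume fraction of starting points for which some protocol helps, and put $\theta=8/\pi^2=1-z_*^2$. By Eq. (18), the level sets of $u$ have zero volume. Equations (5) and (18), with $s=1/\lambda_1$, then give

$$1-\Phi(\Omega)\le\Big\langle\sqrt{(1-\theta/L^2)_+}\Big\rangle_L .\tag{20}$$

We bound the right-hand side using

$$\sqrt{(1-\theta/v)_+}\le z_*+\frac{\theta}{2z_*}\,v(v-1),\qquad v>0 .\tag{21}$$

For $v\ge\theta$, concavity of the square root bounds the left side of Eq. (21) by $z_*+\frac{\theta}{2z_*}(1-1/v)$. The claim then follows from

$$v(v-1)-(1-1/v)=(v-1)^2(v+1)/v\ge0 .$$

For $v<\theta$ the left side vanishes. The right side is at least $z_*-\theta/(8z_*)$, which is positive because $\pi^2>9$.

Set $v=L^2$ in Eq. (21) and average. By Eq. (19), the last term has nonpositive mean. We arrive at the main result:

$$\boxed{\ \Phi(\Omega)\ \ge\ 1-\sqrt{1-\frac8{\pi^2}}=0.5647\ldots\ }\tag{22}$$

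This holds for every bounded convex domain in every dimension, and periodic resetting suffices to achieve it. The interval gives equality, by Eq. (13). In each dimension $d\ge2$, flat boxes approach equality (Appendix E).

### C. Poissonian resetting and the size of the gain

The gain from a long period can be very small, so we also give a quantitative bound. Let $\delta(x)$ be the distance to the boundary. By convexity, $\Omega$ lies in a half-space whose wall is at distance $\delta$ from $x$. Hence $\langle e^{-rT_0}\rangle\ge e^{-\delta\sqrt r}$. Equation (2) and the half-line optimization of Ref. [1] give

$$\inf_{r>0}\,\langle T_r\rangle\le k\,\delta^2,\qquad k=\min_{v>0}\frac{e^v-1}{v^2}=1.544\ldots\tag{23}$$

It remains to find how often $\delta^2$ is small compared with $u$. Suppose that $x$ is reached from $y\in\partial\Omega_s$ after flow time $\tau$. The Cauchy–Schwarz inequality and Eq. (7) give

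$$|x-y|^2\le\Big(\int_0^\tau p\,d\tau'\Big)^2\le\tau\int_0^\tau p^2d\tau'\le\tau\,u(x).$$

Thus $\delta(x)\le\sqrt{\tau u(x)}+\max_{\partial\Omega_s}\delta$, and the last term vanishes as $s\to0$. By Eq. (9), $\tau\le\epsilon$ on a fraction $1-e^{-\epsilon}$ of $\Omega_s$. Letting $s\to0$, we find

$$|\{\delta^2\le\epsilon u\}|\ge(1-e^{-\epsilon})\,|\Omega|\qquad\text{for every }\epsilon>0 .$$

Letting $\epsilon$ increase to $1/(k\gamma)$ and using Eq. (23), we conclude that

$$\boxed{\ \frac{\big|\{x:\ \inf_r\langle T_r\rangle<u(x)/\gamma\}\big|}{|\Omega|}\ \ge\ 1-e^{-1/(k\gamma)},\qquad\gamma\ge1 .\ }\tag{24}$$

Poissonian resetting therefore helps on more than 47% of any convex domain, and it more than halves the mean exit time on more than 27%. As $\gamma\to\infty$, the interval attains Eq. (24) to leading order (Appendix E).

## V. Conclusion

The interval of Ref. [4] is an extreme case among convex domains in two respects. At given $u$ and $M$, it has the smallest mean exit time under Poissonian resetting, so its threshold $4/5$ applies to all convex shapes. It also has the smallest fraction of starting points that can gain from restart, so in every convex domain this fraction is at least $0.5647$.

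Two constants remain undetermined. The best universal threshold in Eq. (16) lies between $8/\pi^2\approx0.811$ and $9/10$. The infimum over convex domains of the volume fraction helped by Poissonian resetting lies between $1-e^{-1/k}\approx0.477$ and the interval's value $1-1/\sqrt5\approx0.553$. We conjecture that the interval is extremal in both cases, but we have not proved this.

## Appendix A: Proof of Eq. (13)

Put $c=\bar u(z_*)=4/\pi^2$. We first treat $z=z_*$, separating short and long times.

In any domain, $F=1-Q_0$ satisfies

$$W=uF-\int_0^tQ_0\,dt'\le(u+t)F-t .\tag{A1}$$

A flat wall at distance $a$ is hit by time $t$ with probability $\mathrm{erfc}(a/2\sqrt t)\le e^{-a^2/4t}$. Since $(1-z_*)^2/4>0.079$, we have $\bar F/t\le2e^{-0.079/t}/t$. This bound increases on $(0,0.02]$ and is below $1.93$ at $t=0.02$. As $c+t<0.43$ on this range, Eq. (A1) gives $\bar W(z_*,t)<0$ for $t\le0.02$.

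For $t\ge0.02$, let $q=e^{-\pi^2t/4}$, so that $q^8<0.68$. The lowest mode drops out of the eigenfunction expansion, leaving

$$\bar W(z_*,t)=\frac{4c}{\pi}\sum_{m=3,5,\dots}\frac{(-1)^{(m+1)/2}}{m}\Big(1-\frac1{m^2}\Big)\cos\frac{m\pi z_*}2\;q^{m^2}.$$

Since $\cos(3\pi z_*/2)<-0.46$, the term $m=3$ of the sum is below $-0.136\,q^9$. The remaining terms total at most

$$q^9\left[\frac{0.68^2}5+\frac{0.68^5}7+\frac{0.68^9}{9(1-0.68)}\right]<0.125\,q^9 .$$

So $\bar W(z_*,t)<0$ for all $t>0$.

Now let $|z|<z_*$, and let $S$ be the exit time from $(-z_*,z_*)$. Its mean is $\bar u(z)-c$. Stop the particle at time $S$ in Eq. (3). Since $\bar W_c(\pm z_*,\cdot)<0$, we get

$$\bar W_c(z,t)<\langle(S-t)_+\rangle=\int_0^\infty\Pr\nolimits_z(S>t'+t)\,dt'\le(\bar u(z)-c)\,\Pr\nolimits_0(S>t).$$

The last step uses the Markov property at time $t'$ and the fact that survival is largest from the centre.

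Because $2z_*<1$, the interval $(z-z_*,z+z_*)$ lies in $(-1,1)$. Hence $\Pr_0(S>t)\le\bar Q_0(z,t)$, and $\bar W=\bar W_c-(\bar u-c)\bar Q_0<0$.

## Appendix B: Proof of Eq. (16)

Take $M=1/2$, so that the hypothesis reads $u\ge9/20$, or $z^2\le1/10$. Define

$$J(z,t)=\langle(t-\bar T_0)_+\rangle=t-\bar u+\bar U .$$

This function increases with $z$ on $[0,1]$ and is convex in $\bar u$ (Sec. II C). By Eq. (10), $\langle(t-T_0)_+\rangle\le J$.

For $t\le2c$ and every $T\ge0$, checking the cases $T\le t$ and $T>t$ shows that

$$c\,\mathbf 1_{T\le t}-\min(T,t)\le\frac{2c}t\Big(\frac{3t}2-T\Big)_+-t .$$

Averaging over $T=T_0$ gives

$$W_c(x,t)\le u-c-t+\frac{2c}t\,J\Big(z,\frac{3t}2\Big).\tag{B1}$$

Adding the hitting probabilities of the two ends and integrating over time, we find

$$J\Big(z,\frac{3t}2\Big)\le\frac{3t}2\left[j\Big(\frac{1-z}{\sqrt{6t}}\Big)+j\Big(\frac{1+z}{\sqrt{6t}}\Big)\right],\tag{B2}$$

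where

$$j(v)=(1+2v^2)\,\mathrm{erfc}\,v-\frac{2v}{\sqrt\pi}e^{-v^2}=\frac4{\sqrt\pi}\int_0^\infty w^2e^{-(w+v)^2}dw .$$

The integral shows that $e^{v^2}j(v)$ decreases. Hence $v^2j(v)$ decreases for $v\ge1$. Tabulated values of erfc give

$$j(1.08)<0.043,\qquad j(2)<0.001,\qquad j(\sqrt{5/2})<0.006 .$$

*Short times.* Let $t\le t_0=1/15$, $z^2\le1/10$ and $9/20\le c\le1/2$. We may bound $J$ by its value at $z^2=1/10$. The arguments of $j$ in Eq. (B2) then exceed $1.08$ and $2$, so the bracket divided by $t$ is largest at $t=t_0$. The last term of Eq. (B1) is therefore at most $\frac32(0.044)(15\,t)<t$. It follows that

$$W_c(x,t)<u(x)-c\qquad\text{for }t\le t_0,\ u(x)\ge9/20 .\tag{B3}$$

Choosing $c=u(x)$ gives $W(x,t)<0$ for $t\le t_0$.

*Long times.* Fix $c=9/20$. At $t=t_0$, the right side of Eq. (B1) is convex in $u$. It is negative at $u=9/20$, by the estimate just made. At $u=1/2$ it is at most

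$$\frac1{20}-\frac1{15}+2.7\,j(\sqrt{5/2})<0 .$$

So $W_c(\cdot,t_0)\le0$ on $\{u\ge c\}$.

In the shell $\{0<u<c\}$, the function $W_c$ is initially negative. It vanishes on $\partial\Omega$, and by Eq. (B3) it is nonpositive on $\{u=c\}$ up to time $t_0$. The maximum principle gives $W_c(\cdot,t_0)\le0$ in the shell as well.

Thus $W_c\le0$ throughout $\Omega$ at time $t_0$, and hence at all later times. For $u(x)\ge c$ we have $W\le W_c\le0$. Equation (4) completes the proof.

## Appendix C: Proof of Eq. (18)

We first show that

$$A(s)=\int_{\Omega_s}\frac{dx}{\sqrt{u-s}}$$

is finite and nonincreasing for $0<s<M$.

Fix $s_0<s$ and use the flow coordinates (9) in $\Omega_{s_0}$. Along one flow line put $\eta=e^{-2\tau}\in(0,1]$ and write $u=V(\eta)$. Then $V'=-\frac12e^{2\tau}p^2$. By Eq. (7), $V$ is strictly decreasing and convex, with $V(1)=s_0$ and $V(0^+)=M$.

Define $\eta_s$ by $V(\eta_s)=s$. Up to its weight $p(y)\,dS(y)$, this line contributes to $A(s)$ the amount

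$$\int_0^{\eta_s}\frac{d\eta}{2\sqrt{\eta\,[V(\eta)-s]}}=\int_0^1\frac{dv}{2\sqrt{v(1-v)}}\left[\frac{V(v\eta_s)-V(\eta_s)}{(1-v)\,\eta_s}\right]^{-1/2}.$$

The bracket is minus the slope of the chord of $V$ over $[v\eta_s,\eta_s]$. It is at least $p(y)^2/2$, so $A(s)$ is finite. When $s$ increases, both ends of the chord move to the left, and by convexity the bracket cannot decrease. Hence $A$ is nonincreasing.

Set $A=0$ for $s\ge M$. Then $\rho=-dA$ is a positive measure on $(0,M]$. We now perform an Abel inversion, using $\int_s^u[(u-s')(s'-s)]^{-1/2}ds'=\pi$ and Tonelli's theorem:

$$\pi\,|\{u>s\}|=\int_s^M\frac{A(s')\,ds'}{\sqrt{s'-s}}=2\int\sqrt{(m-s)_+}\;\rho(dm),\qquad s\ge0 .$$

The case $s=0$ shows that $2\sqrt m\,\rho(dm)/(\pi|\Omega|)$ is a probability measure. Drawing $m$ from it and putting $L=\sqrt{2m}$ gives Eq. (18).

## Appendix D: Proof of Eq. (19)

With $\lambda_1=\pi^2/4$, consider the entire function

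$$f(s)=\cos\Big(\frac\pi2\sqrt{1-2s}\Big)=\frac{\pi s}2\prod_{m=3,5,\dots}\Big(1+\frac{2s}{m^2-1}\Big).$$

The product shows that $f(0)=0$ and that all Taylor coefficients of $f$ are nonnegative. Direct differentiation gives

$$(1-2s)f''-f'+\lambda_1f=0 .\tag{D1}$$

Let $H(s)=\int_0^sf'(s')^2ds'$. Integration by parts and $\Delta u=-1$ give $\int_\Omega|\nabla f(u)|^2=\int_\Omega H(u)$. The Rayleigh principle, applied to the trial function $f(u)$, therefore reads

$$\int_\Omega\big[H(u)-\lambda_1f(u)^2\big]dx\ge0 .\tag{D2}$$

The integrand depends only on $u$, so Eq. (18) reduces the integral to intervals. In $(-L,L)$ put $u_L=(L^2-x^2)/2$ and $g(x)=f(u_L)$. Equation (D1) gives $g''+\lambda_1g=(L^2-1)f''(u_L)$. The same integration by parts then yields

$$\frac1L\int_0^L\big[H(u_L)-\lambda_1g^2\big]dx=-\frac1L\int_0^Lg\,(g''+\lambda_1g)\,dx=(1-L^2)K(L),$$

where

$$K(L)=\int_0^1(ff'')\Big(\tfrac12L^2(1-\xi^2)\Big)\,d\xi .$$

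The function $K$ is a nonzero power series in $L^2$, with nonnegative coefficients and no constant term. Hence $K(L)/L^2$ is positive and nondecreasing. For both $L\le1$ and $L\ge1$, this implies

$$(1-L^2)K(L)\le K(1)\,L^2(1-L^2).$$

By Eq. (D2), the left side has nonnegative mean over $L$. So $\langle L^2(1-L^2)\rangle_L\ge0$, which is Eq. (19).

## Appendix E: Optimality of the constants

In the interval, Eq. (11) is an equality. For $z^2>1/5$, the series in Sec. III B shows that small rates help. For $|z|>z_*$, the right side of Eq. (14) is positive at large $t'$. This proves that Eqs. (11), (12) and (15) are optimal for $d=1$.

For $d\ge2$, take the boxes $B_\ell=(-1,1)\times(-\ell,\ell)^{d-1}$. Consider starting points with a fixed first coordinate $z$, at distance at least $\sqrt\ell$ from the side faces. These distance conditions exclude a vanishing fraction of the volume as $\ell\to\infty$. We have $T_0=\min(\bar T_0,T')$, where the sideways exit time $T'$ is independent of $\bar T_0$ and tends to infinity in probability, uniformly over such points. So $u$, $M$, $\lambda_1$ and $\langle T_r\rangle$ converge to their interval values. The three optimality statements follow in dimension $d$.

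For Eq. (22), fix $|z|<z_*$. All faces are then at distance more than $1/2$, so $F\le2d\,e^{-1/(16t)}$. By Eq. (A1), $W<0$ for $t\le t_1$, with $t_1>0$ independent of $\ell$.

For later times, $Q_0$ is the product of $\bar Q_0$ and a nonincreasing function of $t$, so $U/Q_0\le\bar U/\bar Q_0$. The latter ratio is continuous, is below $\bar u$ by Eq. (13), and tends to $4/\pi^2<\bar u$. Its supremum over $t\ge t_1$ is therefore strictly below $\bar u$. Since $u\to\bar u$, we get $W<0$ at all times once $\ell$ is large. Integrating over $z$ with Fatou's lemma gives $\Phi(B_\ell)\to1-z_*$.

Finally, consider Eq. (24) in the interval, at distance $\delta$ from an end. Put $\beta=\sqrt r$ and $h=\tanh[\beta(1-\delta)]$. Since $\ln\cosh$ is convex,

$$\langle\bar T_r\rangle\ge\frac{e^{\beta\delta h}-1}{\beta^2}\ge\max\Big(k\delta^2h^2,\ \frac{\delta h}\beta\Big).$$

Use the first bound for $\beta>\delta^{-1/2}$ and the second otherwise. With Eq. (23), this gives $\inf_r\langle\bar T_r\rangle\sim k\delta^2$ as $\delta\to0$, while $\bar u\sim\delta$.

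Moreover $\langle\bar T_r\rangle\ge\delta^2/2$ always, by Eq. (12) applied to the subinterval of half-width $\delta$ centred at the starting point. Large gains therefore occur only at small $\delta$. The fraction in Eq. (24) is thus asymptotic to $1/(k\gamma)$ as $\gamma\to\infty$.
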